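# A short proof of the structure theorem for decomposable product systems over cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namitha and Sundar proved that every decomposable product system over a closed convex cone is a CCR product system twisted by a 2-cocycle. They also classified these systems up to projective isomorphism. We give a short, self-contained proof of both theorems. Each fibre is identified separately with a Fock space, and a connectedness argument then forces the multiplication to have the required form. The proof treats boundary and interior points of the cone alike, and it does not assume Arveson's one-parameter theory.

## 1. Statement and background

### Definitions

Let $P\subset\mathbb R^d$ be a closed, convex, pointed, spanning cone with interior $\Omega$. Write $a\le b$ if $b-a\in P$. Fix $p\in\Omega$. Every bounded subset of $P$ lies below $np$ for some $n\in\mathbb N$. Inner products are linear in the first variable, and measurable means Borel.

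A *product system* is a Borel field $E=(E(a))_{a\in P}$ of nonzero separable Hilbert spaces with an associative multiplication such that:

- $u\otimes v\mapsto uv$ is a unitary $E(a)\otimes E(b)\to E(a+b)$;
- $(a,b)\mapsto\langle r(a)s(b),t(a+b)\rangle$ is Borel for all Borel sections $r,s,t$.

As usual, $E(0)=\mathbb C$ acts by scalar multiplication. Recall that a Borel field has a sequence of Borel sections that is total in every fibre. Given any such sequence, a section is Borel exactly when its inner products with the members of the sequence are Borel [D, Part II, Ch. 1].

A nonzero $u\in E(a)$ *splits at* $b\le a$ if $u=xy$ with $x\in E(b)$ and $y\in E(a-b)$. The factors are unique up to scalars. Let $D(a)$ be the set of *decomposable* vectors, those that split at every $b\in P$ with $b\le a$. The system is *decomposable* if $D(a)$ is total in $E(a)$ and $D(a)D(b)=D(a+b)$ for all $a,b$.

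Let $F(K)$ be the symmetric Fock space over $K$. The vectors $\varepsilon(\xi)=\bigoplus_n\xi^{\otimes n}/\sqrt{n!}$ are total, depend continuously on $\xi$, and satisfy $\langle\varepsilon(\xi),\varepsilon(\eta)\rangle=e^{\langle\xi,\eta\rangle}$. We identify $\varepsilon(\xi)\otimes\varepsilon(\eta)$ with $\varepsilon(\xi\oplus\eta)$. Second quantisation and the Weyl unitaries are given by
$$F(U)\varepsilon(\xi)=\varepsilon(U\xi),\qquad W(\gamma)\varepsilon(\xi)=e^{-\|\gamma\|^2/2-\langle\xi,\gamma\rangle}\varepsilon(\xi+\gamma).$$
The Weyl relation is $W(\gamma)W(\delta)=e^{i\operatorname{Im}\langle\gamma,\delta\rangle}W(\gamma+\delta)$.

Let $V=(V_a)_{a\in P}$ be a strongly continuous semigroup of isometries on a separable Hilbert space $H$. Assume it is *pure*, that is, $\bigcap_aV_aH=0$. Put $H_a=\ker V_a^*$, and let $Q_a$ be the projection onto $H_a$. Call $(\alpha,\Gamma,V)$ an *admissible triple* if $\alpha:P\times P\to\mathbb T$ and $\Gamma:P\times P\to H$ are Borel, $\Gamma(a,b)\in H_b$, and
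$$\Gamma(a,b)+V_b\Gamma(a+b,c)=\Gamma(a,b+c)+V_b\Gamma(b,c),\tag{1}$$
$$\frac{\alpha(a,b)\,\alpha(a+b,c)}{\alpha(a,b+c)\,\alpha(b,c)}=e^{i\operatorname{Im}\langle\Gamma(a,b+c),V_b\Gamma(b,c)\rangle}.\tag{2}$$

The product system $E^{(\alpha,\Gamma,V)}$ has fibres $F(H_a)\subset F(H)$. Its Borel sections are those that are Borel as maps into $F(H)$. The product of $x\in F(H_a)$ and $y\in F(H_b)$ is
$$xy=\alpha(a,b)\;x\odot W(\Gamma(a,b))y,\qquad\text{where }\ \varepsilon(\xi)\odot\varepsilon(\eta)=\varepsilon(\xi+V_a\eta).\tag{3}$$

### The theorems

The following are Theorems 1.1 and 1.2 of Namitha and Sundar [NS].

**Theorem A.** *Every decomposable product system $E$ over $P$ is isomorphic to $E^{(\alpha,\Gamma,V)}$ for an admissible triple in which $V$ is the isometric representation $V^E$ associated with $E$.*

The definition of $V^E$ is recalled in Step 6 of Section 4, the only place where it is needed.

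A *projective isomorphism* is a Borel family of fibrewise unitaries $\theta_a$ with $\theta_{a+b}(uv)=\omega(a,b)\theta_a(u)\theta_b(v)$ for a Borel multiplier $\omega:P\times P\to\mathbb T$.

**Theorem B.** *Let $(\alpha,\Gamma,V)$ and $(\alpha',\Gamma',V')$ be admissible triples on $H$ and $H'$. Their product systems are projectively isomorphic if and only if there are a unitary $U:H\to H'$ and a Borel map $a\mapsto\xi_a\in H'_a$ such that, for all $a,b\in P$,*
$$UV_aU^*=V'_a,\qquad V'_a\big(U\Gamma(a,b)-\Gamma'(a,b)\big)=\xi_{a+b}-\xi_a-V'_a\xi_b.\tag{4}$$

### Earlier proofs

For $P=[0,\infty)$, Theorem A is due to Arveson [A1; A2, Chs. 5–6], who also showed that the twist can then be removed. Liebscher [L, Cor. 6.6] gave another one-parameter proof using random sets. Araki and Woods [AW] had proved a related theorem for Boolean algebras of type I factors.

For general cones, the only proof I know is that of [NS]. It has four stages.

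1. It starts from Arveson's logarithm of the inner product, which Sundar [S] extended to $\Omega$.
2. It proves the theorem over $\Omega$. Surjectivity comes from Arveson's one-parameter cocycle-vanishing and spanning theorems [A2, Thms. 5.5.5 and 5.5.1].
3. It extends $\Gamma$ to $P$ using Fréchet-space-valued 1-cocycles, $\alpha$ using a theorem on semigroup cohomology, and the isomorphism using algebraic $E_0$-semigroups.
4. The resulting model need not be measurable. It is used to define the logarithm on $P$, and stage 2 is then repeated over $P$.

### What is new

The contribution of this paper is the proof, which differs in three ways.

- **Fibres are treated one at a time.** A rigidity lemma (Lemma 1) makes their Fock coordinates automatically compatible. Nothing has to be extended from $\Omega$ to $P$, so stages 3 and 4 disappear.
- **Surjectivity needs no cohomology.** It follows from the fact that elementary tensors form a weakly closed set (Proposition 3).
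- **Regularity on the cone comes last.** It is read off from formula (3), which replaces the multiparameter continuity analysis of [S].

We also obtain the logarithm on all of $P$ without first determining $E|_\Omega$, as asked for in [NS, Remark 4.14]. No theorem about product systems is quoted in the proof.

Several ideas are borrowed. The partition sums in Proposition 3, left coherent sections and the inductive limit are Arveson's. Lemma 2 is a form of his "continuity of the modulus". Our proof of it uses a principle I recall from Tsirelson's work on continuous products [T]: separability allows only countably many discontinuities, so homogeneity allows none. When $S$ contains all exponential vectors, Lemma 1 is classical [G, Ch. 2].

## 2. Affine unitaries

An *exponential vector* with *label* $\xi$ is a nonzero multiple of $\varepsilon(\xi)$. The label is the one-particle component divided by the vacuum component.

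Call a unitary $T:F(K)\to F(L)$ *affine* if $T=\lambda F(U)W(\gamma)$ with $\lambda\in\mathbb T$, $U:K\to L$ unitary and $\gamma\in K$. Such a $T$ maps the exponential vectors onto the exponential vectors. It acts on labels by $\xi\mapsto U(\xi+\gamma)$, and this action determines $T$ up to a scalar. We call $U$ its *linear part*. Inverses, composites and tensor products of affine unitaries are affine.

For example, the multiplication (3) is an affine unitary $F(H_a\oplus H_b)\to F(H_{a+b})$. It acts on labels by
$$(\xi,\eta)\longmapsto\xi+V_a\big(\eta+\Gamma(a,b)\big).\tag{5}$$

**The product (3) is associative if and only if (1) and (2) hold.** Indeed, the two bracketings are affine unitaries with the same linear part, so they agree exactly when they agree on the vacuum. With $e_a=\varepsilon(0)\in F(H_a)$, we have
$$\begin{aligned}(e_ae_b)e_c&=\alpha(a,b)\alpha(a+b,c)\;e_a\odot W\big(\Gamma(a,b)+V_b\Gamma(a+b,c)\big)e_{b+c},\\ e_a(e_be_c)&=\alpha(a,b+c)\alpha(b,c)\;e_a\odot W\big(\Gamma(a,b+c)\big)W\big(V_b\Gamma(b,c)\big)e_{b+c}.\end{aligned}$$
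Equality of the labels is (1). By the Weyl relation, equality of the scalars is then (2).

For nonzero vectors $u,v$ of any Hilbert space, let $\rho(u,v)$ be the operator-norm distance between the projections onto $\mathbb Cu$ and $\mathbb Cv$. This is a pseudometric, and
$$1-\rho(u,v)^2=\frac{|\langle u,v\rangle|^2}{\|u\|^2\|v\|^2},\qquad 1-\rho\big(\varepsilon(\xi),\varepsilon(\eta)\big)^2=e^{-\|\xi-\eta\|^2}.\tag{6}$$

**Lemma 1.** *Let $T:F(K)\to F(L)$ be unitary. Suppose that $T$ maps a total, $\rho$-connected set $S$ of exponential vectors to exponential vectors. Then $T$ is affine.*

*Proof.* Let $\Lambda$ be the set of labels of $S$. It is connected by (6). After composing $T$ on both sides with Weyl operators and multiplying by a scalar, we may assume $0\in\Lambda$ and $T\varepsilon(0)=\varepsilon(0)$.

Then $T$ preserves vacuum components, so $T\varepsilon(\xi)=\varepsilon(f(\xi))$ for a map $f:\Lambda\to L$ with $f(0)=0$. By (6), $f$ preserves distances. For $\eta\in\Lambda$, the function
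$$\xi\longmapsto\langle f(\xi),f(\eta)\rangle-\langle\xi,\eta\rangle$$
is therefore continuous on $\Lambda$. It vanishes at $0$, and it takes values in $2\pi i\mathbb Z$ because $T$ preserves inner products. Hence it is identically zero.

Since $S$ and $TS$ are total, so are $\Lambda$ in $K$ and $f(\Lambda)$ in $L$. Thus $f$ extends to a unitary $U$, and $T=F(U)$. ∎

## 3. Each fibre is a Fock space

Let $E$ be a product system and fix $a\in P$ such that $D(a)$ is total. This section uses no measurability.

For $\tau\ge0$, let $R_\tau$ be the set of nonzero vectors in $E(\tau a)$ that split at $ta$ for every $t\in[0,\tau]$. Thus $D(a)\subset R_1$.

A nonzero vector of $K_1\otimes K_2\otimes K_3$ that splits at both cuts, with left factor $x\in K_1$ and right factor $z\in K_3$, lies in $x\otimes K_2\otimes z$. It follows that $R_sR_t=R_{s+t}$, so every $R_t$ is nonempty. It also follows that each $u\in R_\tau$ has a factor $u_I\in R_{|I|}$, unique up to a scalar, over each closed interval $I\subset[0,\tau]$. Up to a scalar, $u$ is the ordered product of its factors over any partition.

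By (6), $1-\rho^2$ is multiplicative under products. Hence $\rho(u_I,v_I)$ increases with $I$, and the *splices* $z_t=u_{[0,t]}v_{[t,\tau]}\in R_\tau$ of $u,v\in R_\tau$ satisfy
$$\rho(z_s,z_t)=\rho(u_{[s,t]},v_{[s,t]})\qquad(s\le t).\tag{7}$$

**Lemma 2.** *For $u,v\in R_1$, we have $\sup_{|I|\le\delta}\rho(u_I,v_I)\to0$ as $\delta\to0$. Consequently $\langle u,v\rangle\ne0$, and the splices form a $\rho$-continuous path from $v$ to $u$.*

*Proof.* For $u,v\in R_\tau$ and $t\in[0,\tau]$, put
$$j_t(u,v)=\lim_{h\downarrow0}\rho(u_{I_h},v_{I_h}),\qquad I_h=[t-h,t+h]\cap[0,\tau].$$
This is a pseudometric on $R_\tau$, and $j_t\le\rho$. Call $t$ a *jump* of $R_\tau$ if $j_t$ is not identically zero.

*There are only countably many jumps.* The space $(R_\tau,\rho)$ is separable because $E(\tau a)$ is. Every jump belongs to a set
$$J=\{t:\ j_t(u,v)>1/n\},$$
where $n\in\mathbb N$ and $u,v$ lie in a fixed countable dense set. So it suffices to show that each $J$ is countable. If $r<s<t$ lie in $J$, then (7) gives $\rho(z_r,z_t)\ge j_s(u,v)>1/n$. Hence a set of diameter at most $1/n$ contains $z_t$ for at most two $t\in J$. Countably many such sets cover $R_\tau$, so $J$ is countable.

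*The space $R_1$ has no jumps.* Suppose $j_s(u,v)>0$ with $u,v\in R_1$. For $r\in[0,1]$, choose $x\in R_r$ and $y\in R_{1-r}$. Then
$$j_{r+s}(xuy,xvy)=j_s(u,v)>0.$$
So every point of $[s,s+1]$ is a jump of $R_2$, a contradiction.

The uniform statement now follows from monotonicity in $I$ and Lebesgue's covering lemma. In particular, $\langle u_I,v_I\rangle\ne0$ for every interval of a fine partition, so $\langle u,v\rangle\neq0$. The path of splices is continuous by (7). ∎

**Proposition 3.** *For each unit vector $e\in R_1$ there are a separable Hilbert space $K$ and a unitary $\Psi:E(a)\to F(K)$ such that $\Psi e=\varepsilon(0)$ and $\Psi(R_1)$ consists of exponential vectors.*

*Proof.* Let $X=\{u\in R_1:\langle u,e\rangle=1\}$. By Lemma 2, every vector of $R_1$ has a multiple in $X$, and $X$ is total and $\rho$-connected.

*Discrete exponentials.* Direct the finite partitions $\pi$ of $[0,1]$ by refinement. For each $\pi$, write $e=\prod_{I\in\pi}e_I$ with unit vectors $e_I$. Put $K_\pi=\bigoplus_{I\in\pi}e_I^\perp$, where $e_I^\perp\subset E(|I|a)$. For $x=(x_I)\in K_\pi$, define
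$$\varepsilon_\pi(x)=\prod_{I\in\pi}(e_I+x_I)\in E(a),\qquad\text{so that}\qquad\langle\varepsilon_\pi(x),\varepsilon_\pi(y)\rangle=\prod_{I\in\pi}\big(1+\langle x_I,y_I\rangle\big).$$

For $u\in X$, scale the factors so that $\langle u_I,e_I\rangle=1$, and put $u^\pi=(u_I-e_I)_I\in K_\pi$. Then $u=\varepsilon_\pi(u^\pi)$, and hence $\|u^\pi\|\le\|u\|$. Since $1+\|u^\pi_I\|^2=(1-\rho(u_I,e_I)^2)^{-1}$, Lemma 2 gives $\max_I\|u_I^\pi\|\to0$.

For complex numbers $c_I$, telescoping and the bound $|e^c-1-c|\le|c|^2e^{|c|}$ give
$$\Big|\prod(1+c_I)-e^{\sum c_I}\Big|\le e^{\sum|c_I|}\sum|c_I|^2.$$
So for $v\in X$ and any bounded family $x^\pi\in K_\pi$,
$$\big|\langle\varepsilon_\pi(x^\pi),v\rangle-e^{\langle x^\pi,v^\pi\rangle}\big|\le e^{\|x^\pi\|\|v\|}\,\|x^\pi\|^2\max_I\|v^\pi_I\|^2\longrightarrow0.\tag{8}$$

*The isometry.* By Tychonoff's theorem, pass to a subnet along which $\langle u^\pi,v^\pi\rangle$ converges for all $u,v\in X$. The limit is a positive definite kernel. It therefore equals $\langle\ell(u),\ell(v)\rangle$ for a map $\ell$ from $X$ onto a total subset of a Hilbert space $K$. We have $\ell(e)=0$, and (8) with $x^\pi=u^\pi$ gives
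$$\langle u,v\rangle=e^{\langle\ell(u),\ell(v)\rangle}.$$
Thus $\Psi u=\varepsilon(\ell(u))$ extends to a linear isometry $E(a)\to F(K)$. By (6), $\ell(X)$ is connected.

*Surjectivity.* It suffices to show that $\ell(X)$ is a linear subspace, since it is then dense in $K$. Let $\xi=\sum_kc_k\ell(u_k)$ be a finite linear combination, and put $x^\pi=\sum_kc_ku_k^\pi$. The vectors $\varepsilon_\pi(x^\pi)$ are bounded, because $\|\varepsilon_\pi(x)\|^2\le e^{\|x\|^2}$. Let $w$ be a weak cluster point along our subnet. By (8),
$$\langle w,v\rangle=e^{\langle\xi,\ell(v)\rangle}\qquad(v\in X).$$
In particular $\langle w,e\rangle=1$.

For each $t\in[0,1]$, the vector $\varepsilon_\pi(x^\pi)$ splits at $ta$ once $t$ is a division point of $\pi$, which is eventually the case. The elementary tensors in a tensor product of two Hilbert spaces form a weakly closed set: they are defined by the vanishing of all $2\times2$ minors of the coefficient matrix. Hence $w$ splits at every $ta$, so $w\in X$.

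Comparing our two formulas for $\langle w,v\rangle$, we see that $\langle\ell(w)-\xi,\cdot\rangle$ maps the connected set $\ell(X)\ni0$ into $2\pi i\mathbb Z$. It therefore vanishes on this total set, and $\xi=\ell(w)$.

So $\Psi$ is unitary. Finally, $K\subset F(K)\cong E(a)$ is separable. ∎

## 4. Proof of Theorem A

A section $(x_a)_{a\in P}$ of nonzero vectors is *left coherent* if $x_{a+b}\in x_aE(b)$ for all $a,b$.

**Lemma 4.** *Every left coherent section can be rescaled, fibre by fibre, to a Borel section of unit vectors.*

*Proof.* Let $(s_k)$ be a sequence of Borel sections that is total in every fibre. For $a\le np$, write $x_{np}=x_ay$ and put
$$x^{n,k}_a=\langle y,s_k(np-a)\rangle\,x_a.$$
For other $a$, put $x^{n,k}_a=0$. If $r$ is a Borel section, then
$$\langle x^{n,k}_a,r(a)\rangle=\langle x_{np},\,r(a)s_k(np-a)\rangle$$
is Borel on $\{a\in P:a\le np\}$. So each $x^{n,k}$ is a Borel section. For each $a$, some $x_a^{n,k}$ is nonzero. Take the first one in a fixed enumeration of the pairs $(n,k)$, and normalise it. ∎

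Now let $E$ be decomposable.

**Step 1: coordinates.** Pick $w\in D(p)$. For $a\le np$, let $e_a\in D(a)$ be the left factor of $w^n\in D(np)=D(a)D(np-a)$. By uniqueness of factors, the line $\mathbb Ce_a$ does not depend on $n$, and $e$ is left coherent. By Lemma 4, we may take $e$ to be a Borel section of unit vectors.

Using Proposition 3, identify each $E(a)$ with a Fock space $F(H_a)$, so that $e_a=\varepsilon(0)$ and $D(a)$ consists of exponential vectors. For now, the spaces $H_a$ are unrelated.

**Step 2: multiplication is affine.** Let $M_{a,b}:F(H_a\oplus H_b)\to F(H_{a+b})$ be the multiplication of $E$. Splices of decomposable vectors are decomposable, so $D(a+b)$ is $\rho$-connected by Lemma 2. This set is also total. Since it equals $D(a)D(b)$, the unitary $M_{a,b}^{-1}$ maps it to exponential vectors. Lemma 1 gives
$$M_{a,b}=\alpha(a,b)\,F(U_{a,b})\,W(\gamma_{a,b}),$$
with $\alpha(a,b)\in\mathbb T$ and $U_{a,b}:H_a\oplus H_b\to H_{a+b}$ unitary.

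The vector $M_{a,b}^{-1}e_{a+b}$ has label $-\gamma_{a,b}$. By left coherence, it lies in $\varepsilon(0)\otimes F(H_b)$. Hence $\gamma_{a,b}=0\oplus\Gamma(a,b)$ for some $\Gamma(a,b)\in H_b$.

**Step 3: the representation.** Write $U_{a,b}(\xi\oplus\eta)=A_{a,b}\xi+B_{a,b}\eta$. Taking linear parts in the associative law gives $U_{a+b,c}(U_{a,b}\oplus1)=U_{a,b+c}(1\oplus U_{b,c})$. On the three summands this reads
$$A_{a+b,c}A_{a,b}=A_{a,b+c},\qquad A_{a+b,c}B_{a,b}=B_{a,b+c}A_{b,c},\qquad B_{a+b,c}=B_{a,b+c}B_{b,c}.$$

By the first identity, the isometries $A_{a,b}:H_a\to H_{a+b}$ form an inductive system. Let $H$ be its limit, and regard them as inclusions. Then $H=\overline{\bigcup_nH_{np}}$ is separable. By the second identity, the maps $B_{a,b}$, $b\in P$, are restrictions of a single isometry $V_a$ of $H$. By the third, $V_{a+b}=V_aV_b$.

Unitarity of $U_{a,b}$ says that
$$H_{a+b}=H_a\oplus V_aH_b.\tag{9}$$
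Taking the closed union over $b$ gives $H=H_a\oplus V_aH$. Thus $H_a=\ker V_a^*$, and $V$ is pure because $\bigcup_a H_a$ is dense.

The formula for $M_{a,b}$ is now exactly (3). Since it is associative, (1) and (2) hold by Section 2.

**Step 4: measurability.** For $\xi\in H$, the section $x^\xi_a=\varepsilon(Q_a\xi)$ is left coherent by (5) and (9). Let $y$ be its Borel rescaling from Lemma 4. Since $\langle x^\xi_a,e_a\rangle=1$, we have $x_a^\xi=y_a/\langle y_a,e_a\rangle$. So $x^\xi$ is itself a Borel section of $E$.

As $\xi$ runs through a countable dense set, these sections are total in every fibre. Hence a section $s$ of $E$ is Borel exactly when the functions
$$\langle s(a),x_a^\xi\rangle=\langle s(a),\varepsilon(\xi)\rangle$$
are Borel, that is, when $s$ is a Borel map into $F(H)$. So the Borel structure of $E$ is the required one.

The Borel axiom for the multiplication now shows that $(a,b)\mapsto e_ax_b^\eta\in F(H)$ is Borel for each $\eta\in H$. So are its vacuum component and its label $V_a\Gamma(a,b)+V_aQ_b\eta$. For $\eta=0$, the vacuum component is $\alpha(a,b)e^{-\|\Gamma(a,b)\|^2/2}$. It follows that $\alpha(a,b)$, $V_a\Gamma(a,b)$ and $V_aQ_b\eta$ are Borel in $(a,b)$. The formulas
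$$V_a\eta=\lim_nV_aQ_{np}\eta,\qquad\langle\Gamma(a,b),\eta\rangle=\langle V_a\Gamma(a,b),V_a\eta\rangle$$
then show that $V$ and $\Gamma$ are Borel.

**Step 5: continuity.** Fix $\xi\in H$. Put $g(x)=V_x\xi$ for $x\in P$, and $g=0$ elsewhere. Let $C\subset P$ be a ball of volume one. Since each $V_x$ is an isometry,
$$\|V_a\xi-V_b\xi\|^2=\int_C\|g(x+a)-g(x+b)\|^2\,dx\qquad(a,b\in P).$$
The right side tends to $0$ as $b\to a$, by continuity of translation in $L^2_{\rm loc}(\mathbb R^d;H)$. So $V$ is strongly continuous.

Thus $(\alpha,\Gamma,V)$ is admissible and $E\cong E^{(\alpha,\Gamma,V)}$.

**Step 6: $V$ is $V^E$.** We recall the definition from [S] and [NS, §4]. Fix a left coherent section $f$ of decomposable unit vectors. The *$f$-logarithm* is the function $L(a,u,v)$ of $a\in\Omega$ and the lines through $u,v\in D(a)$ that is characterised by two conditions:

- $e^{L(a,u,v)}=\langle u,v\rangle/(\langle u,f_a\rangle\langle f_a,v\rangle)$;
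- along left coherent decomposable sections, $L(a,u_a,v_a)$ is continuous and tends to $0$ as $a\to0$.

For each $a$, one completes the span of the formal differences $[u]-[v]$, $u,v\in D(a)$, in the semi-inner product with kernel $L(a,\cdot,\cdot)$. One takes the inductive limit along the maps $[u]-[v]\mapsto[uw]-[vw]$, with $w$ decomposable. Then
$$V^E_b([u]-[v])=[wu]-[wv]\qquad(w\in D(b)),$$
and $V^E$ is extended from $\Omega$ to $P$ by continuity.

We compute this in our coordinates. The identity $V_a^*-V_b^*=V_{a+b}^*(V_b-V_a)$ shows that $V_a^*$, and hence $Q_a=1-V_aV_a^*$, is strongly continuous in $a$. By (5), the labels of a left coherent decomposable section satisfy $\xi_a=Q_a\xi_{np}$ for $a\le np$. So they are continuous on $P$ and vanish at $0$.

Let $\xi,\eta,\phi_a$ be the labels of $u,v,f_a$. It follows that
$$L(a,u,v)=\langle\xi-\phi_a,\ \eta-\phi_a\rangle$$
satisfies both conditions, on all of $P$. No other function does so on the connected set $\Omega$, because every line in $D(a)$ lies on one of the left coherent decomposable sections $x^\xi$.

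Therefore $[u]-[v]\mapsto\xi-\eta$ preserves inner products and has total range in $H_a$. By (5), it sends $[uw]-[vw]$ to $\xi-\eta$, and it sends $[wu]-[wv]$ to $V_b(\xi-\eta)$ for $w\in D(b)$. So it defines a unitary equivalence of $V^E$ with $V$. Transporting $\Gamma$ by this unitary completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

We first show that the decomposable vectors of any $E^{(\alpha,\Gamma,V)}$ are exactly its exponential vectors. Exponential vectors are decomposable because the multiplications are affine. So Proposition 3 applies. It gives a unitary $\Psi:F(H_a)\to F(K)$ that maps $D(a)$ to exponential vectors. By Lemma 1, applied to the set of all exponential vectors, $\Psi$ is affine. Hence $D(a)$ contains only exponential vectors.

Next, consider any family of affine unitaries $\theta_a:F(H_a)\to F(H'_a)$. Write their actions on labels as $\zeta\mapsto U_a\zeta-\xi_a$, with $\xi_a\in H'_a$. An affine unitary is determined up to a scalar by its action on labels. So, by (5), $\theta$ is multiplicative up to scalars $\omega(a,b)\in\mathbb T$ if and only if
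$$U_{a+b}\big(\zeta+V_a\eta+V_a\Gamma(a,b)\big)-\xi_{a+b}=U_a\zeta-\xi_a+V'_a\big(U_b\eta-\xi_b+\Gamma'(a,b)\big)\tag{10}$$
for all $a,b\in P$, $\zeta\in H_a$ and $\eta\in H_b$. We separate the terms of (10).

- The terms in $\zeta$ say that $U_{a+b}$ extends $U_a$. By purity, this means that the $U_a$ are restrictions of one unitary $U:H\to H'$.
- The terms in $\eta$ then say that $UV_a=V'_aU$.
- The constant terms are then the second equation of (4).

Suppose that $\theta$ is a projective isomorphism. It preserves decomposable vectors, hence exponential vectors, so each $\theta_a$ is affine by Lemma 1. Thus (10) holds, and it gives (4). The map $a\mapsto\xi_a$ is Borel because $-\xi_a$ is the label of the Borel section $\theta_a\varepsilon(0)$.

Conversely, suppose that (4) holds. Then $UH_a=H_a'$, and
$$\theta_a=W(-\xi_a)F(U|_{H_a})$$
is a Borel family of affine unitaries satisfying (10). It is therefore multiplicative up to scalars $\omega(a,b)\in\mathbb T$. With $e_a=\varepsilon(0)$, we have
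$$\omega(a,b)=\big\langle\theta_{a+b}(e_ae_b),\ \theta_a(e_a)\theta_b(e_b)\big\rangle,$$
so $\omega$ is Borel. Expanding $\theta_{a+b+c}(e_ae_be_c)$ in two ways gives $\omega(a,b)\omega(a+b,c)=\omega(a,b+c)\omega(b,c)$. Hence $\omega$ is a multiplier and $\theta$ is a projective isomorphism. ∎

## References

- [AW] H. Araki and E. J. Woods, *Complete Boolean algebras of type I factors*, Publ. Res. Inst. Math. Sci. 2 (1966), 157–242.
- [A1] W. Arveson, *Path spaces, continuous tensor products, and $E_0$-semigroups*, arXiv:funct-an/9411006.
- [A2] W. Arveson, *Noncommutative Dynamics and E-Semigroups*, Springer, 2003.
- [D] J. Dixmier, *Von Neumann Algebras*, North-Holland, 1981.
- [G] A. Guichardet, *Symmetric Hilbert Spaces and Related Topics*, Lecture Notes in Math. 261, Springer, 1972.
- [L] V. Liebscher, *Random sets and invariants for (type II) continuous tensor product systems of Hilbert spaces*, arXiv:math/0306365.
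- [NS] C. H. Namitha and S. Sundar, *Multiparameter decomposable product systems*, arXiv:2212.09414.
- [S] S. Sundar, *Arveson's characterisation of CCR flows: the multiparameter case*, arXiv:1906.05493.
- [T] B. Tsirelson, *Nonclassical stochastic flows and continuous products*, arXiv:math/0402431.
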